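# A chip-moving proof that differential VT codes correct one deletion or insertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Cai and Siegel proved that the $q$-ary differential Varshamov–Tenengolts (VT) codes correct one deletion or one insertion in linear time. We give a short, self-contained proof. The differential vectors of all words obtained from a given word by one insertion lie on a single walk of $qn$ steps, and each step raises the checksum by exactly 1. To decode a deletion, one takes as many steps as are missing from the checksum.

## 1. Introduction

Let $q\ge 2$ and $\Sigma=\{0,\dots,q-1\}$. For a word $x\in\Sigma^m$, put $x_{m+1}=0$ and define the *differential vector* $D(x)\in\Sigma^m$ and the integer *checksum* $S(x)$ by

$$D(x)_i=(x_i-x_{i+1})\bmod q,\qquad S(x)=\sum_{i=1}^m i\,D(x)_i .$$

The map $D$ is a bijection of $\Sigma^m$. It is inverted in one right-to-left pass by $x_i=(x_{i+1}+D(x)_i)\bmod q$.

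**Theorem.** *Let $n\ge1$ and $M\ge qn$. For $0\le a<M$, let*

$$C_a=\{x\in\Sigma^n:\ S(x)\equiv a \pmod M\}.$$

*There is a linear-time decoder that recovers any $x\in C_a$ from any word obtained from $x$ by one deletion or one insertion. Moreover, $|C_a|\ge q^n/M$ for some $a$.*

Linear time means $O(n)$ arithmetic operations on integers of $O(\log M)$ bits. The constants do not depend on $q$.

The case $M=qn$ is the main theorem of Nguyen, Cai and Siegel [1, Theorem 3], who write $\mathrm{Diff\_VT}_a(n;q)$ for $C_a$.

### Previous proofs

I know of three direct arguments.

* **Nguyen, Cai and Siegel [1]** first find the deleted symbol by a parity lemma. They compute the drop in the checksum in three cases and show that the three ranges are disjoint. They then locate the deletion by monotonicity, allowing for ties inside runs. They give a decoder for deletions, and treat insertions by Levenshtein's equivalence [5].

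* **Ye, Sun and Ge [2, Section III-A]** remove the parity lemma, and with it the requirement that $q$ divide the modulus. They work with the variant $D(0x)$ and any modulus at least $q(n+1)$. They derive a formula for the drop and bound it in two cases. A separate claim, again in two cases, shows that the solution found by the decoder is the right one.

* **Sun and Ge [3, Section IV-B]** compare two words that agree after one deletion from each. They show that the partial sums of the two differential vectors differ by amounts that lie all in $[0,q]$ or all in $[-q,0]$. This lemma gives unique decodability, but is not itself a decoder.

One can also use the identity $S(x)=\sum_i x_i+q\sum_{i:\,x_i<x_{i+1}}i$ to reduce to a version of Tenengolts's theorem [6]. That only moves the work into the cited theorem.

### What is new

The contribution is the proof and its decoder. The proof needs no parity lemma, no formula for the drop in terms of the error position, no estimates separating cases, and no treatment of runs. One lemma gives the range of the drop, uniqueness and the deletion decoder together. The linear-time insertion decoder is also given explicitly.

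The idea has a binary ancestor. Hagiwara [4, Sections 4–5] analyses the binary VT code by appending a 0, sliding it to the left end, changing it to a 1, and sliding it back. This order is implicit in Levenshtein's decoder [5]. The new step is to make the same trip in the differential vector, *with the out-of-alphabet value $q$ in place of 1, carrying out each swap one unit at a time*. The partly completed swaps then supply the $q$-ary insertions.

Section 2 is the entire proof and uses no outside result.

## 2. Proof of the theorem

### The walk

Fix $z\in\Sigma^{n-1}$ and let $d=D(z)$. Put piles of chips in cells $0,1,\dots,n$ as follows, where the bar sets off cell 0:

$$(q\mid d_1,\dots,d_{n-1},0).$$

Exchange the two end piles by swaps of neighbours: first carry the $0$ to the left end, then carry the $q$ to the right end. In order, the swaps are

$$
\begin{array}{lll}
(d_i,0)\to(0,d_i) & \text{in cells } i,\,i+1, & \text{for } i=n-1,\dots,1,\\
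(q,0)\to(0,q) & \text{in cells } 0,\,1, & \\
(q,d_i)\to(d_i,q) & \text{in cells } i,\,i+1, & \text{for } i=1,\dots,n-1.
\end{array}
$$

In each swap the left pile starts at least as large as the right one. We can therefore perform the swap by moving chips one cell to the right, one chip at a time.

Give a chip in cell $i$ the weight $i$. The total weight starts at $S(z)$, and **each move raises it by 1**. The final state $(0\mid d_1,\dots,d_{n-1},q)$ has weight $S(z)+qn$, so there are $qn$ moves.

**Lemma.** *Suppose $z$ is obtained from $x\in\Sigma^n$ by one deletion, and let $t=S(x)-S(z)$. Then $0\le t<qn$, and after $t$ moves cells $1,\dots,n$ hold $D(x)$.*

*Proof.* If $x_1$ was deleted, then $D(x)=(\beta,d_1,\dots,d_{n-1})$ with $\beta\in\Sigma$. This vector appears during the swap in cells $0,1$.

If $x_{i+1}$ was deleted, where $1\le i\le n-1$, then

$$D(x)=(d_1,\dots,d_{i-1},\alpha,\beta,d_{i+1},\dots,d_{n-1}),$$

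where $\alpha,\beta\in\Sigma$ and $\alpha+\beta\equiv x_i-x_{i+2}\equiv d_i \pmod q$. So $\alpha+\beta$ is $d_i$ or $d_i+q$. The two swaps in cells $i,i+1$ run through all pairs in $\{0,\dots,q\}^2$ with these two sums, while the rest of cells $1,\dots,n$ hold the other entries displayed. So again $D(x)$ appears.

When it appears, the total weight is $S(x)$, so exactly $t$ moves have been made. This is not the final state, because $D(x)$ has no entry $q$. Hence $0\le t<qn$. ∎

### Deletions

Suppose $x\in C_a$ is sent and $z$ is received. Since $0\le t<qn\le M$, we have $t=(a-S(z))\bmod M$. The decoder makes $t$ moves and applies $D^{-1}$. Making the moves of each swap together, this takes linear time:

```
(y[0], ..., y[n]) := (q, D(z), 0)
t := (a - S(z)) mod M
for i = n-1, ..., 1, 0, 1, ..., n-1, stopping as soon as t = 0:
    m := min(t, y[i] - y[i+1])
    y[i] -= m;   y[i+1] += m;   t -= m
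return D^{-1}(y[1], ..., y[n])
```

### Insertions

Suppose $r\in\Sigma^{n+1}$ is received, and let $r^{(j)}$ be $r$ with position $j$ deleted. The codeword $x$ is one of $r^{(1)},\dots,r^{(n+1)}$. Any two of these have a common subsequence of length $n-1$, obtained by deleting both positions from $r$. Since $C_a$ corrects one deletion, every $r^{(j)}$ that lies in $C_a$ equals $x$.

The decoder tests $j=1,2,\dots$ in turn. Passing from $r^{(j)}$ to $r^{(j+1)}$ overwrites one symbol, so it changes at most two terms of $S$. Each test after the first therefore costs $O(1)$ operations.

### Size

The $M$ sets $C_a$ partition $\Sigma^n$, so one of them has at least $q^n/M$ elements. This completes the proof of the theorem. ∎

## 3. An example

Take $q=n=3$ and $z=01$, so that $d=(2,1)$ and $S(z)=4$. The walk is:

| moves $t$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
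| cell 0 | 3 | 3 | 3 | 3 | 2 | 1 | 0 | 0 | 0 | 0 |
| cells 1–3 | 210 | 201 | 111 | 021 | 121 | 221 | 321 | 231 | 222 | 213 |
| word $x$ | 010 | 011 | 021 | 001 | 101 | 201 | – | – | 012 | – |

All seven ternary words of length 3 that contain $01$ as a subsequence appear, each with $S(x)=4+t$. A dash marks a state in which one of cells 1–3 holds $q$ chips. Such a state represents no word, but passing through it keeps the checksum rising in steps of 1.

## 4. Complements

Nothing in this section is needed for the theorem.

### Shifted codes

The burst-correcting codes of [1] rest on a second result, [1, Lemma 5], which has its own proof there. It is the case $M=q(P+1)$ of the following statement, which can be read off the same walk.

**Corollary.** *Let $z$ be obtained from $x\in\Sigma^n$ by a deletion within a known interval of $P$ positions, and let $M$ be any integer greater than $qP$. Then $x$ is determined by $z$, $\ S(x)\bmod M$, and $\big(\sum_i D(x)_i\big)\bmod (q+1)$.*

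*Proof.* If position $j$ was deleted, the proof of the Lemma finds $D(x)$ during a swap in cells $j-1,j$. Chips are conserved, so at that moment cell 0 holds

$$c=q+\sum_i d_i-\sum_i D(x)_i$$

chips. Since $0\le c\le q$, the given residue modulo $q+1$ determines $c$.

If the swap is one of the first $n$, then $c$ is $q$ or $q-\beta$, and is positive. If it is one of the last $n-1$, then $c=0$. So $c$ and the known interval confine the swap to a known block of at most $P$ consecutive swaps.

Each swap has at most $q$ moves. Hence $t=S(x)-S(z)$ lies in a known interval of at most $qP+1$ integers, and its residue modulo $M$ determines it. The Lemma now gives $D(x)$. ∎

### The Sun–Ge comparison

Each move raises exactly one of the suffix sums $y_k+\dots+y_n$, for $1\le k\le n$, where $y_i$ is the number of chips in cell $i$. Over the whole walk each of these sums rises by $q$. So between any earlier and any later state, every suffix sum rises by an amount in $[0,q]$. Up to reversing the words, this recovers the lemma of [3] described in Section 1.

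### Encoding

For completeness, here is the encoder of [1, Theorem 4], unchanged. It takes $M=qn$ and uses $m+1$ redundant symbols, where $m=\lceil\log_q n\rceil$.

Put zeros in the $m+1$ distinct positions $q^0,\dots,q^{m-1},n$ of a vector $y\in\Sigma^n$, and put the message in the other positions. Write

$$\Big(a-\sum_i i\,y_i\Big)\bmod qn=bn+\rho,\qquad 0\le b<q,\quad 0\le\rho<n\le q^m .$$

Set $y_n=b$, and put the base-$q$ digit of $\rho$ with place value $q^k$ in position $q^k$, for $0\le k<m$. Now $\sum_i i\,y_i\equiv a\pmod{qn}$, so $D^{-1}(y)\in C_a$. The message is read back from the differential vector of the decoded word.
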